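# One-loop graphs for the current fluctuations in the exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the asymmetric simple exclusion process on a ring, Prolhac expressed the growth rates of all the cumulants of the current as sums over trees. We calculate the cumulants themselves, up to terms exponentially small in time. The result holds at finite size, for any nonzero asymmetry and any initial configuration, and it includes joint cumulants at several times. It involves a Fredholm determinant, whose expansion adds graphs with one loop to the trees. For the stationary initial condition, we take the thermodynamic limit along the crossover to the Kardar-Parisi-Zhang regime. We also prove the formula conjectured for the growth rates in the intermediate regime.

## I. INTRODUCTION

The asymmetric simple exclusion process (ASEP) describes particles which perform biased random walks on a lattice and cannot share a site. On a ring its stationary measure is uniform, and its non equilibrium character appears in the fluctuations of the integrated current. This current is also the height of a growing interface, which crosses over from Edwards-Wilkinson (EW) to Kardar-Parisi-Zhang (KPZ) behavior as the bias increases.

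Every cumulant of the current grows linearly at long times. Derrida and Lebowitz [1] found the growth rates in the totally asymmetric case (TASEP). For partial asymmetry, the second and third rates were obtained in [2, 3], and large size limits in [4, 5]. Prolhac [6] then gave all the rates at finite size, by expanding a closed functional equation over trees. He also conjectured their asymptotics in a regime intermediate between EW and KPZ. Similar functional equations give the growth rates for the open ASEP [7] and for the KPZ equation [8, 9].

The growth rates do not determine the long time behavior of the generating function of the current, which also contains an amplitude. This amplitude adds a constant to each cumulant. It carries the memory of the initial state and the correlations between successive time intervals.

For TASEP such amplitudes follow from the finite time solution [10, 11], and they were studied in [12]. The scaling limit of [11] has recently been extended to fixed partial asymmetry [13]. For a finite partially asymmetric system, several representations are available:

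- multiple integrals for the transition probabilities [14];
- a matrix product for the dominant eigenvector [15];
- determinants in the unknown Bethe roots [16];
- a formal expansion around TASEP [17].

To our knowledge, the constants in the cumulants have not been evaluated from any of them, either at finite size or along the crossover.

Here we express all the amplitudes through the solution of the functional equation of [6]. We write the overlap of two dominant eigenvectors as a domain wall partition function, and we convert it into a Fredholm determinant free of Bethe roots. The link between scalar products and domain wall partition functions is known [18]. So is the use of Fredholm determinants for overlaps in the XXZ chain [19] and for norms in the ASEP [17].

Section II states the results, and section III constructs the eigenvectors. Their overlap is calculated in section IV and expanded over graphs in section V. Section VI deals with large systems and proves the conjecture of [6]. Two technical steps are placed in appendices.

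## II. CURRENT FLUCTUATIONS BEYOND THE LEADING ORDER IN TIME

The ring has sites $1,\dots,L$ and carries $n$ particles, with $1\le n\le L-1$. They jump forward at rate $p$ and backward at rate $q$, and $x=q/p\in[0,1)$. A configuration is written $\mathcal C=(i_1<\dots<i_n)$.

### A. Long time expansion of the generating function

Let $H_t$ be the net number of jumps from site $L$ to site $1$ up to time $t$. The total displacement studied in [6] is

$$Y_t=LH_t+X(\mathcal C_t)-X(\mathcal C_0),\qquad X(\mathcal C)=i_1+\dots+i_n. \tag{1}$$

We write $E_k$ for the growth rate of its $k$-th cumulant, and $E(\gamma)=\sum_kE_k\gamma^k/k!$.

Let $M(\mu)$ be the Markov matrix with the jumps $L\to1$ and $1\to L$ weighted by $e^{\mu}$ and $e^{-\mu}$. For small complex $\mu$, it has the simple dominant eigenvalue $E(\mu/L)$. We normalize the right eigenvector by $\sum_{\mathcal C}r_\mu(\mathcal C)=1$.

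The reflection $\mathcal C\to\mathcal C^*$ defined by $i\to L+1-i$ transposes $M(\mu)$. Hence $l_\mu(\mathcal C)=\binom Ln r_\mu(\mathcal C^*)$ is the left eigenvector. We define the overlap

$$\Omega(\mu,\tilde\mu)=\sum_{\mathcal C}l_\mu(\mathcal C)\,r_{\tilde\mu}(\mathcal C),\qquad\text{so that}\quad\Omega(\mu,0)=\Omega(0,\mu)=1. \tag{2}$$

Consider times $0=t_0<t_1<\dots<t_d$ with smallest gap $t_*$, and start from $\mathcal C$. The Markov property and the projection on the dominant eigenvectors give

$$\Big\langle \mathbf 1_{\mathcal C_{t_d}=\mathcal C'}\prod_{a=1}^d e^{\mu_a(H_{t_a}-H_{t_{a-1}})}\Big\rangle
=r_{\mu_d}(\mathcal C')\,l_{\mu_1}(\mathcal C)\prod_{a=1}^{d-1}\Omega(\mu_{a+1},\mu_a)\prod_{a=1}^d\frac{e^{(t_a-t_{a-1})E(\mu_a/L)}}{\Omega(\mu_a,\mu_a)}\;\big(1+O(e^{-ct_*})\big). \tag{3}$$

Here $c>0$ depends on $L,n,p,q$. The error is uniform for small complex $\mu_a$, so (3) may be differentiated. The functions $\Omega$ and $r_\mu$ thus determine all the joint cumulants of $H$ up to exponentially small terms. Through (1), they also give the cumulants of $Y_t$.

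### B. Exact formula for the amplitudes

We work with functions $f(z)=\sum_jf_jz^j$ in the space $\mathcal H=L^2$ of the unit circle. The projections on negative, zero and positive powers are $\Pi_-,\Pi_0,\Pi_+$. A function appearing in an operator acts by multiplication. We set

$$h(z)=\frac{(1+z)^L}{\binom Ln z^n},\qquad h_j=\frac{\binom L{n+j}}{\binom Ln}. \tag{4}$$

The operators $T$ and $K=T(1-T)^{-1}$ annihilate constants, so that $K_0=0$. For $j\ne0$,

$$Tz^j=x^{|j|}z^j,\qquad Kz^j=K_jz^j,\qquad K_j=\frac{x^{|j|}}{1-x^{|j|}}. \tag{5}$$

Let $W(z)=Bh(z)+O(B^2)$ be the power series solution of

$$W=\log\big(1+Bh\,e^{-KW}\big),\qquad \mu=W_0. \tag{6}$$

This is the equation of [6], whose unknown is $w(z)=-W(-z)/2$. The second relation fixes $B$ as a function of $\mu$. We also define

$$Q(z)=\exp\sum_{j<0}\frac{W_jz^j}{1-x^{|j|}},\qquad P(z)=\exp\sum_{j>0}\frac{W_jz^j}{1-x^{j}}. \tag{7}$$

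A tilde marks the same objects at fugacity $\tilde\mu$.

Our main result is that, for $\mu$ and $\tilde\mu$ in a neighborhood of $0$,

$$\boxed{\;\Omega(\mu,\tilde\mu)=\frac{e^{-S(\mu,\tilde\mu)}\det(1+\mathcal K)}{\chi(\mu)\,\chi(\tilde\mu)}\;} \tag{8}$$

where

$$S(\mu,\tilde\mu)=\sum_{j\ge1}\frac{j\,W_j\tilde W_{-j}}{1-x^j},\qquad
\chi(\mu)=\frac{e^\mu-1}{B}\prod_{j\ge1}\frac{1-x^je^{-\mu}}{1-x^j}. \tag{9}$$

The trace class operator $\mathcal K$ is

$$\mathcal K=(m-1)\Pi_0+m\,(\Pi_-a_-+\Pi_+a_+)K,\qquad
m=\frac h{\tilde QP},\quad a_-=\frac{\tilde BP}{e^{\tilde\mu}\tilde P},\quad a_+=\frac{B\tilde Q}{e^{\mu}Q}. \tag{10}$$

The dependence on the initial and final configurations is given by the following integral over unit circles:

$$\boxed{\;r_\mu(\mathcal C)=\frac{(-1)^n}{\prod_{j=0}^{n-1}(1-x^je^{-\mu})}\oint\prod_{a<b}\frac{z_b-z_a}{z_b-xz_a}\prod_{a=1}^n e^{-(\Pi_-W)(z_a)}\frac{(1+z_a)^{i_a-1}}{(1+xz_a)^{i_a}}\frac{dz_a}{2\pi\mathrm i}\;} \tag{11}$$

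### C. Cumulants in the stationary state

For the stationary initial condition, (3) reduces to

$$\langle H_t^k\rangle_c=\frac{E_k}{L^k}\,t+F_k+O(e^{-ct}),\qquad \sum_kF_k\frac{\mu^k}{k!}=\log\theta(\mu),\qquad\theta(\mu)=\frac1{\Omega(\mu,\mu)}. \tag{12}$$

In this case (8) simplifies to

$$\boxed{\;\theta(\mu)=\frac{4\sinh^2(\mu/2)}{B^2\,d\mu/dB}\;e^{S(\mu,\mu)}\;\frac{\det\big(1+(1-e^{-\mu})K\big)}{\det\big(1+(1-e^{-W})K\big)}\;} \tag{13}$$

Every $F_k$ is then given by finitely many graphs with at most one loop, see (33). For example, put $\xi_j=(1+x^{|j|})/(1-x^{|j|})$ for $j\neq0$, and $\xi_0=1$. The constant in the variance is

$$F_2=\frac16+\frac12\Big(\sum_{i\in\mathbb Z}\xi_ih_ih_{-i}\Big)^2+\sum_{i,j\in\mathbb Z}\Big(\frac1{12}-\frac34\xi_i\xi_j\Big)h_ih_jh_{-i-j}+\sum_{1\le j\le i}\xi_i(\xi_{j-1}+\xi_j)h_ih_{-i}. \tag{14}$$

### D. Regimes for large systems

We use the variables

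$$\rho=\frac nL,\quad\sigma=\rho(1-\rho),\quad N=\sigma L,\quad x=e^{-2\eta},\quad\Phi_L=\eta\sqrt N,\quad\nu=2\eta L. \tag{15}$$

Assume first that $N\to\infty$ and $\Phi_L\to\Phi\in(0,\infty]$. Let $\psi=\Gamma'/\Gamma$. Let $\mathsf K$ be the convolution on $\mathbb R$, with measure $dy/2\pi$, by

$$\kappa(y)=-\frac1\Phi\,\mathrm{Re}\,\psi\Big(1+\frac{\mathrm iy}{2\Phi}\Big).$$

Define power series in $\beta$ by

$$\mathsf W=\log\big(1+\beta\sqrt{2\pi}\,e^{-y^2/2-\mathsf{KW}}\big),\qquad\hat{\mathsf W}(w)=\int\frac{dy}{2\pi}e^{-\mathrm iwy}\mathsf W(y),\qquad\alpha=\hat{\mathsf W}(0). \tag{16}$$

We will show that each $N^{-k/2}F_k$ has a limit $f_k(\Phi)$, and that, as power series,

$$\boxed{\;\exp\sum_kf_k(\Phi)\frac{\alpha^k}{k!}=\frac{\alpha^2}{\beta^2\,d\alpha/d\beta}\;\frac{\exp\displaystyle\int_0^\infty\frac{w\,\hat{\mathsf W}(w)^2}{1-e^{-2\Phi w}}\,dw}{\Gamma\big(1+\frac\alpha{2\Phi}\big)^2\det\big(1+(1-e^{-\mathsf W})\mathsf K\big)}\;} \tag{17}$$

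For $\Phi=\infty$ one has $\mathsf K=0$. The constants therefore take their TASEP values throughout the KPZ regime. For instance, $f_2(\infty)=1+\pi/2-4\pi/(3\sqrt3)$.

Our last result concerns the growth rates at a fixed density $0<\rho<1$, for $k\ge3$. Prolhac and Mallick [5] showed that for $x=1-\nu_0/L$ with $\nu_0$ fixed, $E_k/(pL^{k-2})$ tends to $\mathcal E_k(\nu_0)$, where

$$\mathcal E_k(\nu)=\sum_{j=\lceil k/2\rceil}^k\binom j{k-j}\frac{k!\,\mathrm B_{2j-2}}{j!\,(j-1)!}\,\sigma^j\nu^{2j-k} \tag{18}$$

and the $\mathrm B_j$ are the Bernoulli numbers. From this result and the forest formula of [6], we will prove that

$$\boxed{\;\frac{E_k}{pL^{k-2}}=\mathcal E_k(\nu)+\nu^k\big(o(1)+O(\Phi_L^2)\big)\;} \tag{19}$$

as $L\to\infty$, uniformly for $\nu\ge1$ and $\Phi_L\le1$. In particular,

$$\frac{E_k}p\sim\frac{\mathrm B_{2k-2}}{(k-1)!}(1-x)^k\sigma^kL^{2k-2}\qquad\text{for}\quad\frac1L\ll1-x\ll\frac1{\sqrt L}. \tag{20}$$

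This is the conjecture of [6]. The case $k=3$ was settled in [3].

## III. BETHE ANSATZ FOR THE DOMINANT EIGENVECTORS

In sections III and IV we assume $0<x<1$. The case $x=0$ follows because the Taylor coefficients of both sides of (8) and (11) are continuous in $x$. We write $g=e^\mu$.

### A. Solution of the functional equation

Following Pronko and Stroganov [20] and Prolhac [6], consider

$$g\,Q(z)P(z)-Q(z/x)P(xz)=B\,h(z), \tag{21}$$

where $Q=1+\sum_{j=1}^nQ_{-j}z^{-j}$ and $P=1+\sum_{j=1}^{L-n}P_jz^j$. These are $L+1$ equations for $\mu$ and the $L$ coefficients.

At $B=0$ they are solved by $\mu=0$ and $Q=P=1$. The Jacobian at this point is diagonal, with entries $1$ and $1-x^{|j|}$. There is thus a unique analytic solution for small $B$, and $\mu=B+O(B^2)$.

In terms of $v=\mu+\log Q+\log P$, equation (21) reads $e^v-e^{Tv}=Bh$. Hence $W=(1-T)v$ solves (6), and $Q$ and $P$ are given by (7). We note that

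$$e^{-W}=\frac{Q(z/x)P(xz)}{g\,Q(z)P(z)}=1-\frac{Bh}{gQP}. \tag{22}$$

Write $Q=\prod_k(1-u_k/z)$ and $P=\prod_l(1-z/s_l)$. As $B\to0$, the $u_k$ are asymptotic to the $n$-th roots of a nonzero multiple of $B$. For small $B\ne0$ they are therefore distinct and nonzero, and none of their ratios equals $x$. The same holds for the $1/s_l$, with $L-n$ in place of $n$.

Put $\zeta(z)=(1+z)/(1+xz)$. Dividing (21) at $z=u_k$ by (21) at $z=xu_k$ gives the first equation below. The points $s_l/x$ and $s_l$ give the second:

$$g\,\zeta(u_k)^L=\prod_{j\ne k}\frac{u_k-xu_j}{xu_k-u_j},\qquad
g^{-1}\big(x\zeta(s_l/x)\big)^L=\prod_{j\ne l}\frac{s_l-xs_j}{xs_l-s_j}. \tag{23}$$

### B. Right and left eigenvectors

We use the creation operator $\mathcal B(z)$ of the stochastic six vertex model. A line visits the sites $1,\dots,L$ in order. It enters carrying one particle and must leave empty. The weights are as follows.

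- A loaded line crosses an empty site with weight $\zeta$, or drops its particle there with weight $1-\zeta$.
- An empty line crosses an occupied site with weight $x\zeta$, or picks up the particle with weight $1-x\zeta$.
- If the line and the site are in the same state, the weight is $1$.

We need two standard facts [21]. First, the $\mathcal B(z)$ commute, and

$$\langle\mathcal C|\prod_k\mathcal B(u_k)|\emptyset\rangle=\prod_k\big(1-\zeta(u_k)\big)\sum_{\pi\in S_n}\prod_{a<b}\frac{u_{\pi(a)}-xu_{\pi(b)}}{u_{\pi(a)}-u_{\pi(b)}}\prod_a\zeta(u_{\pi(a)})^{i_a-1}. \tag{24}$$

Second, when the $u_k$ solve the first equation in (23), this vector solves the eigenvalue equation of $M(\mu)$.

Now transpose, reflect the sites, and exchange particles and holes. This turns $M(\mu)$ into the matrix with $(x,g,n)$ replaced by $(1/x,1/g,L-n)$. It turns $\mathcal B(z)$ into the creation operator of that model at $1/z$, with the dropping and picking weights interchanged. The interchange only produces a scalar factor, since drops outnumber pickups by one in each row. The Bethe equations of the new model are the second equations in (23).

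We thus have the right and left eigenvectors

$$|R_\mu\rangle=\prod_k\frac{\mathcal B(u_k)}{u_k}|\emptyset\rangle,\qquad\langle L_\mu|=\langle\mathrm{full}|\prod_l\mathcal B(s_l/x). \tag{25}$$

It remains to check that they are nonzero and dominant. As $z\to0$, the operator $\mathcal B(z)/z$ adds one particle, with weight $-(1-x)$ times $x$ for each particle to its right. At $z=\infty$, $\mathcal B$ fills one hole, with weight $1-1/x$ times $1/x$ for each hole to its left. Summing over the orders of insertion gives, as $\mu\to0$,

$$\langle\mathcal C|R_\mu\rangle\to(-1)^n\prod_{j=1}^n(1-x^j),\qquad\langle L_\mu|\mathcal C\rangle\to\prod_{j=1}^{L-n}(1-x^{-j}). \tag{26}$$

The limits are nonzero constant vectors, so the eigenvalues tend to $0$. For small $\mu\neq0$, the vectors (25) are therefore nonzero multiples of $r_\mu$ and $l_\mu$. Completeness of the Bethe Ansatz is not needed.

### C. Domain wall partition function

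Let $(\lambda_1,\dots,\lambda_L)$ be the list of the $\tilde u_k$ followed by the $s_l/x$. Then

$$\langle L_\mu|R_{\tilde\mu}\rangle=\frac Z{\prod_k\tilde u_k},\qquad Z=\langle\mathrm{full}|\prod_{i=1}^L\mathcal B(\lambda_i)|\emptyset\rangle.$$

If the weights at site $j$ are evaluated at $\zeta(-\lambda_i/z_j)$, the Izergin-Korepin formula [22] states that

$$Z=\frac{\prod_{i,j}(z_j-\lambda_i)}{\prod_{i<j}(\lambda_i-\lambda_j)(z_j-z_i)}\det\Big[\frac{(1-x)\lambda_i}{(z_j-\lambda_i)(z_j-x\lambda_i)}\Big]_{i,j=1}^L.$$

We need the limit where all $z_j\to-1$. Let $\mathsf jf\in\mathbb C^L$ collect the first $L$ Taylor coefficients of $f$ at $z=-1$, and let $\Delta$ be the Vandermonde determinant. Then

$$Z=\pm\frac{\prod_i(1+\lambda_i)^L}{\Delta(\lambda)}\det[\mathsf jG_i],\qquad G_i(z)=\frac{(1-x)\lambda_iz}{(z-\lambda_i)(z-x\lambda_i)}. \tag{27}$$

Here and below, a prefactor $\pm$ is a sign which depends only on $L$ and $n$. The extra factor $z$ in $G_i$ only changes this sign.

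## IV. THE OVERLAP AS A FREDHOLM DETERMINANT

In this section we prove (8) and (11). We take $\mu$ and $\tilde\mu$ small and nonzero, and we study the operator

$$\mathcal J=(1+\mathcal K)(1-T)=1-T+(m-1)\Pi_0+m(\Pi_-a_-+\Pi_+a_+)T. \tag{28}$$

### A. An invariant space of rational functions

Let $(\tau_1,\dots,\tau_L)$ be the list of the $\tilde u_k$ followed by the $s_l$. Let $V$ be the space of rational functions which are bounded at infinity and whose only singularities are at most simple poles at the $\tau_i$. It contains $m$. A basis of $V$ consists of $1$ and the $L$ functions

$$\phi_i=\frac{\tilde u_k}{z-\tilde u_k}\qquad\text{or}\qquad\phi_i=\frac z{s_l-z}.$$

Functions of the first kind have only negative powers, and $T\phi_i=\phi_i(z/x)$. Those of the second kind have only positive powers, and $T\phi_i=\phi_i(xz)$. In both cases $(1-T)\phi_i=G_i$.

Let $\bar\tau_i$ be the pole of $T\phi_i$, equal to $x\tilde u_k$ or $s_l/x$. The function $a_-$ is analytic inside the unit circle, and $a_+$ is analytic outside. The projections in (28) therefore evaluate them at $\bar\tau_i$:

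$$\mathcal J1=m,\qquad\mathcal J\phi_i=\phi_i-T\phi_i+a_\mp(\bar\tau_i)\,m\,T\phi_i,$$

with $a_-$ for the first kind and $a_+$ for the second.

By (22), $ma_-=1-e^{-\tilde W}$ equals $1$ at $x\tilde u_k$, and $ma_+=1-e^{-W}$ equals $1$ at $s_l/x$. The pole at $\bar\tau_i$ thus cancels, and $V$ is invariant under $\mathcal J$. Since $m$ has a zero of order $L$ at $-1$, we also have $\mathsf j\mathcal J1=0$ and $\mathsf j\mathcal J\phi_i=\mathsf jG_i$.

Apply the map $f\mapsto(\mathsf jf,f(\infty))$ to the basis of $V$ and to its image under $\mathcal J$, and take determinants. For the basis itself we use the confluent Cauchy determinant

$$\det\big[\mathsf j(z-\tau_i)^{-1}\big]=\pm\frac{\Delta(\tau)}{\prod_i(1+\tau_i)^L}.$$

We obtain

$$m(\infty)\det[\mathsf jG_i]=\pm\frac{\Delta(\tau)\prod_i\tau_i}{\prod_i(1+\tau_i)^L}\,\det\nolimits_V\mathcal J.$$

Here $m(\infty)=\pm\prod_ls_l/\binom Ln$. Up to a fixed power of $x$, the ratio $\Delta(\tau)/\Delta(\lambda)$ equals

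$$\prod_{k,l}\frac{1-\tilde u_k/s_l}{1-x\tilde u_k/s_l}=e^{-S(\mu,\tilde\mu)},$$

because $jW_j=-(1-x^j)\sum_ls_l^{-j}$ and $j\tilde W_{-j}=-(1-x^j)\sum_k\tilde u_k^j$ for $j\geq1$. Inserting these expressions in (27) gives

$$\langle L_\mu|R_{\tilde\mu}\rangle=c_1(\mu)\,e^{-S(\mu,\tilde\mu)}\det\nolimits_V\mathcal J, \tag{29}$$

where $c_1$ does not depend on $\tilde\mu$.

### B. Normalization

In appendix A we prove that

$$\det\nolimits_{\mathcal H}\mathcal J=\det\nolimits_V\mathcal J\;\prod_{j>n}(1-x^j/\tilde g)\prod_{j>L-n}(1-x^j/g), \tag{30}$$

and that

$$\det(1+\mathcal K)\big|_{\mu=0}=\chi(\tilde\mu),\qquad\det(1+\mathcal K)\big|_{\tilde\mu=0}=\chi(\mu). \tag{31}$$

Since $\langle L_\mu|$ is a multiple of $l_\mu$, equations (28)–(30) yield

$$\sum_{\mathcal C}l_\mu(\mathcal C)\langle\mathcal C|R_{\tilde\mu}\rangle=c_2(\mu)\,\frac{e^{-S}\det(1+\mathcal K)}{\prod_{j>n}(1-x^j/\tilde g)}.$$

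Let $\mu\to0$. The left side converges, and the fraction has a nonzero limit by (31), so $c_2$ has a limit. Fixing this limit with (26), we find

$$\sum_{\mathcal C}\langle\mathcal C|R_{\tilde\mu}\rangle=(-1)^n\binom Ln\frac{\tilde g-1}{\tilde B}\prod_{j=1}^n(1-x^j/\tilde g). \tag{32}$$

The ratio of the last two equations is $\Omega=c_3(\mu)\,e^{-S}\det(1+\mathcal K)/\chi(\tilde\mu)$. The condition $\Omega(\mu,0)=1$ and (31) then give $c_3=1/\chi(\mu)$. This proves (8).

### C. Components of the eigenvector

The coefficient of $z^{-n}$ in (21) gives $(g-x^n)\prod_k(-u_k)=B/\binom Ln$. Together with (32), this shows that the sum of (24) over $\mathcal C$ equals $\prod_{j=0}^{n-1}(1-x^j/g)$. A product formula of this kind appears in [16].

We evaluate the integral in (11) by residues, as is done for Macdonald operators [23]. We have

$$e^{-\Pi_-W}=\prod_k\frac{z-xu_k}{z-u_k}.$$

The only poles in $z_1$ inside the circle are the $u_k$. After taking the residue at $u_k$, the factors $(z_b-u_k)/(z_b-xu_k)$ remove this root from $e^{-(\Pi_-W)(z_b)}$ for every $b>1$. We can then repeat the argument with $z_2,\dots,z_n$.

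Since $1-\zeta(u)=-(1-x)u/(1+xu)$, the integral equals $(-1)^n$ times (24). This proves (11).

## V. EXPANSION OF THE CUMULANTS OVER GRAPHS

### A. Equal fugacities

For $\tilde\mu=\mu$, both $a_\pm$ equal $B/g$, and (22) gives $\mathcal J=1-\Pi_0-e^{-W}T+m\Pi_0$. Differentiating $e^v-e^{Tv}=Bh$ gives $(1-e^{-W}T)\,\partial_Bv=m/g$. Therefore

$$\mathcal J=(1-e^{-W}T)\big(1-\Pi_0+g\,(\partial_Bv)\,\Pi_0\big).$$

The second factor has determinant $g\,d\mu/dB$. With $\omega=1-e^{-W}$, the first factor equals $(1+\omega K)(1-T)$. Hence

$$\det(1+\mathcal K)=g\,\frac{d\mu}{dB}\,\det(1+\omega K).$$

The square of the product in (9) is $\det(1+(1-e^{-\mu})K)$, and (13) follows from (8).

### B. Trees and graphs with one loop

Consider connected graphs $G$, with multiple edges and self-loops allowed. Each node $c$ has a size $r_c\ge1$ and a degree $d_c$, and $|G|=\sum_cr_c$. Orient the edges arbitrarily and label them by integers $j_e$. Let $\ell_c$ be the sum of the labels entering $c$ minus the sum of those leaving it. We define

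$$\mathrm{wt}(G)=\frac1{|\mathrm{Aut}\,G|}\sum_{(j_e)}\prod_e(-K_{j_e})\prod_c(-1)^{r_c-1}r_c^{\,d_c-2}\,\frac{\binom{r_cL}{r_cn+\ell_c}}{\binom Ln^{r_c}},$$

where automorphisms preserve the sizes and act on half-edges.

We also define $\mathrm{wt}^*(G)$ by replacing the factor $-K_j$ of one edge by $|j|/(1-x^{|j|})$, taken to be $0$ for $j=0$, and summing over the choice of this edge. Then

$$\boxed{\begin{aligned}
\mu&=\sum_{\text{trees}}|G|\,\mathrm{wt}(G)B^{|G|},\qquad S(\mu,\mu)=\sum_{\text{trees}}\mathrm{wt}^*(G)B^{|G|},\\
&-\log\det(1+\omega K)=2\sum_{\text{one loop}}\mathrm{wt}(G)B^{|G|}.
\end{aligned}} \tag{33}$$

To see this, expand (6) as

$$W=\sum_{r\ge1,\,d\ge0}(-1)^{r-1}r^{d-1}(Bh)^r\frac{(-KW)^d}{d!},\qquad
\omega=\sum_{r\ge1,\,d\ge0}(-1)^{r-1}r^{d}(Bh)^r\frac{(-KW)^d}{d!}.$$

By iteration, $W$ generates rooted trees with one free half-edge at the root, and $\omega$ generates those with two. The three formulas follow.

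- In $W_0$ the free half-edge has label $0$ and contributes the size of the root. Summing over the root gives $|G|$.
- The sum $S$ joins an unordered pair of rooted trees by the marked edge.
- The series $\sum_k\mathrm{tr}(-\omega K)^k/k$ places rooted trees on an oriented cycle, and a cycle has two orientations.

Inserting (33) in (13) gives $\log\theta$ as an explicit series in $B$. Lagrange inversion then yields

$$F_k=(k-1)!\;[B^{k-1}]\,\Big(\frac B\mu\Big)^k\,\partial_B\log\theta,$$

where $[B^{k-1}]$ extracts a coefficient. Only graphs with $|G|\le k+1$ contribute.

### C. The variance

Write $\mu=B+\mu_2B^2+\mu_3B^3+\dots$. With $\xi_j=1+2K_j$, iteration of (6) gives

$$\mu_2=-\frac12\sum_i\xi_ih_ih_{-i},\qquad\mu_3=\sum_{i,j}\Big(\frac38\xi_i\xi_j-\frac1{24}\Big)h_ih_jh_{-i-j}.$$

The terms of order $B$ cancel in (13), and we are left with

$$\frac{F_2}2=\frac1{12}+\mu_2^2-\mu_3+\sum_{i\ge1}h_ih_{-i}\Big(\frac i{1-x^i}+\sum_{j\in\mathbb Z}K_j(1+K_{i+j})\Big).$$

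The sum over $j$ is evaluated with the identities

$$K_j(1+K_{i+j})=\frac{K_j-K_{i+j}}{1-x^i}\quad(j\ge1),\qquad K_jK_{i-j}=K_i(1+K_j+K_{i-j})\quad(0<j<i).$$

The last bracket in $F_2/2$ becomes $\frac12\xi_i\sum_{j=1}^i(\xi_{j-1}+\xi_j)$, which proves (14).

By translation invariance, $Y_t$ is uncorrelated with $X(\mathcal C_0)$ and $X(\mathcal C_t)$. The constant in its variance is therefore $L^2F_2-n(L-n)(L+1)/6$.

As a check, take $L=4$ and $n=2$. Equation (14) gives

$$F_2=\frac5{24}-\frac1{324}\Big(\frac{1-x}{1+x}\Big)^2,$$

so the constant for $Y_t$ is $-\frac4{81}\big(\frac{1-x}{1+x}\big)^2$. The same value follows from the $2\times2$ deformed matrix acting on the two translation classes of configurations.

## VI. THERMODYNAMIC LIMIT

At each order in $B$, the quantities in (13) are sums of products of the $h_j$ whose indices add up to zero. We may thus move to the circle $z=\frac\rho{1-\rho}e^{\mathrm iy/\sqrt N}$, with $|y|\le\pi\sqrt N$. On this circle,

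$$\mathsf h_N(y):=\frac h{\sqrt N}=c_N\,\varphi(y/\sqrt N)^L,\qquad\varphi(a)=(1-\rho+\rho e^{\mathrm ia})e^{-\mathrm i\rho a},$$

and $c_N\to\sqrt{2\pi}$ by Stirling's formula.

For $|a|\le\pi$ we have $|\varphi|\le e^{-2\sigma a^2/\pi^2}$, $|\varphi'|\le\sigma|a|$, and $|\varphi^{(l)}|\le\sigma$ for $l\ge2$. Hence $\mathsf h_N$ and each of its derivatives are bounded by a Gaussian, uniformly for large $N$. Moreover $\mathsf h_N\to\sqrt{2\pi}\,e^{-y^2/2}$. We write $w_j=j/\sqrt N$.

### A. Crossover and KPZ regime

For any constant $\delta$, equation (6) is unchanged if $K$ and $B$ are replaced by $K_\delta=K+\delta\Pi_0$ and $B_\delta=Be^{\delta\mu}$. Differentiating (6) gives $(1+\omega K)B\partial_BW=\omega$. The formula for a rank one perturbation then yields

$$\frac{\det(1+\omega K_\delta)}{\det(1+\omega K)}=1+\delta B\frac{d\mu}{dB}=\frac{d\log B_\delta}{d\log B}.$$

With $\alpha=\sqrt N\mu$ and $\beta=\sqrt NB_\delta$, equation (13) becomes

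$$\theta=\frac{4N\sinh^2(\alpha/2\sqrt N)}{\beta^2\,d\alpha/d\beta}\;\frac{e^S}{\det(1+\omega K_\delta)}\;\Big[e^{\delta\mu}\prod_{j\ne0}\big(1+(1-e^{-\mu})K_j\big)\Big]. \tag{34}$$

We choose $\delta=\gamma_E/\eta-\sum_jK_j$, where $\gamma_E$ is Euler's constant. Then $K_\delta$ is the periodic convolution, with measure $dy/2\pi$, by

$$\kappa_N(y)=\frac{\gamma_E}{\Phi_L}-\frac2{\sqrt N}\sum_{j\ge1}\frac{1-\cos(w_jy)}{e^{2\Phi_Lw_j}-1}.$$

Since $\Phi_L$ is bounded below, $|\kappa_N|\le C(1+|y|)$, and $\kappa_N'$ and $\kappa_N''$ are uniformly bounded. The Riemann sum converges to $\kappa(y)$, because

$$\int_0^\infty\frac{1-\cos(at)}{e^t-1}\,dt=\mathrm{Re}\,\psi(1+\mathrm ia)+\gamma_E.$$

The coefficient of $\beta^k$ in $W$ is a polynomial in $\mathsf h_N$ and in the convolutions of $\kappa_N$ with the lower coefficients. Every monomial contains a factor $\mathsf h_N$. By induction, each coefficient and its first two derivatives have uniform Gaussian bounds, and each coefficient converges to that of $\mathsf W$.

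Dominated convergence now gives, order by order in $\beta$, the limits of $\alpha$ and of all the traces $\mathrm{tr}(\omega K_\delta)^k$.

Two integrations by parts bound each coefficient of $\sqrt NW_j$, taken on the new circle, by $C/(1+w_j^2)$. Therefore

$$S=\frac1{\sqrt N}\sum_{j\ge1}\frac{w_j}{1-e^{-2\Phi_Lw_j}}\,NW_jW_{-j}$$

converges order by order to the integral in (17), since $\mathsf W$ is even.

Finally, expand the logarithm of the square bracket in (34) in powers of the $K_j$. The term without $K_j$ is $\gamma_E\alpha/\Phi_L$. The linear term is $(1-e^{-\mu}-\mu)\sum_jK_j$, whose coefficients in $\alpha$ are $O(N^{-1/2}\log N)$. For the higher terms we use $K_j/\sqrt N\le1/(2\Phi_L|j|)$ and $K_j/\sqrt N\to1/(2\Phi|j|)$. With $s=\alpha/2\Phi$, the limit is

$$2\gamma_Es+2\sum_{j\ge1}\Big(\log\Big(1+\frac sj\Big)-\frac sj\Big)=-2\log\Gamma(1+s).$$

This proves (17).

### B. Intermediate regime

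The forest formula of [6] (section VII C there) has the form

$$\frac{E_k}p=\frac{1-x}{L-1}\Big(-\frac L2\Big)^{k-1}\Sigma_k,\qquad
\Sigma_k=\sum_{\mathfrak f}c_{\mathfrak f}\sum_{i\in\mathbb Z^{k-1}}\Big(\sum_e\ell_e^2\Big)\prod_eh_{\ell_e}\prod_{o\in O(\mathfrak f)}\xi_{i_o}. \tag{35}$$

The first sum runs over finitely many forests with $k-1$ oriented edges labeled by $i$, and the $c_{\mathfrak f}$ are rational constants. The integer $\ell_e$ is the net label entering the vertex $e$. The set $O(\mathfrak f)$ consists of the outer edges, and the remaining edges are even in number. The total does not depend on the value given to $\xi_0$.

The individual terms of (35) are much larger than their sum when $\Phi_L\to0$. We do not need to exhibit the cancellations. In appendix B we show that, uniformly in large $L$ and in $\Phi_L\le1$,

$$N^{-1}\eta^{k-1}\Sigma_k=(\text{polynomial of degree}\le k-1\text{ in }\Phi_L^2)+O(\Phi_L^{2k}), \tag{36}$$

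where the coefficients of the polynomial do not depend on $x$. Since $\Phi_L^2=\sigma\nu^2/4L$, equations (35) and (36) give

$$\frac{2\eta}{1-x}\,\frac{\nu^{k-2}E_k}{pL^{k-2}}=\frac{(-L\eta)^{k-1}}{L-1}\Sigma_k=A_L(\nu^2)+O(\nu^{2k-2}\Phi_L^2), \tag{37}$$

where $A_L$ is a polynomial of degree at most $k-1$.

Evaluate (37) at $x=1-\nu_0/L$ for $\nu_0=1,\dots,k$. Then $\nu\to\nu_0$ and the remainder vanishes. By the result of [5], the left side tends to $\nu_0^{k-2}\mathcal E_k(\nu_0)$, which is also a polynomial of degree $k-1$ in $\nu_0^2$. Lagrange interpolation at these $k$ points shows that the coefficients of $A_L$ converge to those of this polynomial. Uniformly for $\nu\ge1$, we thus have

$$A_L(\nu^2)=\nu^{k-2}\mathcal E_k(\nu)+o(\nu^{2k-2}).$$

For $\Phi_L\le1$, $2\eta/(1-x)=1+O(L^{-1/2})$. Dividing (37) by $\nu^{k-2}$ proves (19). The term $j=k$ of (18) gives (20).

The crossover function of [6] is

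$$\mathfrak h_k(\Phi)=\lim_{L\to\infty}\frac{E_k}{2p\,\Phi\,\sigma^{k/2}L^{(3k-4)/2}}\qquad\text{at }\Phi_L=\Phi.$$

The convergence of its integral representation was checked there for $k\le5$. Appendix B shows that the limit exists for every $k$. Equation (19) then gives

$$\mathfrak h_k(\Phi)=\frac{2^{k-1}\mathrm B_{2k-2}}{(k-1)!}\Phi^{k-1}+O(\Phi^{k+1}),$$

which is the small $\Phi$ behavior also conjectured in [6].

## VII. CONCLUSION

The function which generates the trees of [6] determines the full dominant spectral projector of the deformed Markov matrix. It therefore gives the cumulants of the current at several times, for any initial configuration, up to exponentially small terms. In the stationary state, the constants require only one additional family of graphs, those with a single loop. We have also established the Bernoulli form of the growth rates in the whole intermediate regime.

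Some questions remain. We took the long time limit before the large size limit. Equation (17) should also describe the KPZ equation on a circle with Brownian bridge initial data, but we have not justified the exchange of limits. We have not determined the asymptotics of the $F_k$ when $\Phi_L\to0$, nor the crossover limit of (8) at distinct fugacities.

## APPENDIX A: TWO TRIANGULAR DETERMINANTS

We write $\mathcal H_\pm=\Pi_\pm\mathcal H$ and $V_\pm=V\cap\mathcal H_\pm$. The operator $\mathcal J-1$ is trace class. The determinant of $\mathcal J$ is thus the product of its determinants on a closed invariant subspace and on the quotient.

### 1. Proof of (30)

We have $\mathcal H/V=\mathcal H_-/V_-\oplus\mathcal H_+/V_+$. Since $m\in V$, partial fractions give two facts:

- $\Pi_-(mf)\in V_-$ if $f$ has no negative powers;
- $\Pi_+(mf)\in V_+$ if $f$ has no positive powers.

For $f\in\mathcal H_-$, it follows that modulo $V$

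$$m\,\Pi_-(a_-Tf)\equiv\Pi_-\big(m\,\Pi_-(a_-Tf)\big)\equiv\Pi_-(ma_-Tf).$$

As $ma_-=1-e^{-\tilde W}$, we get $\mathcal Jf\equiv f-\Pi_-(e^{-\tilde W}Tf)$.

The functions $e_j=z^{-j}/\tilde Q$, $j\ge1$, form a Riesz basis of $\mathcal H_-$. Those with $j\le n$ span $V_-$. By (22),

$$e^{-\tilde W}Te_j=\frac{x^j}{\tilde g}\,\frac{\tilde P(xz)}{\tilde P(z)}\,e_j.$$

The ratio $\tilde P(xz)/\tilde P(z)$ equals $1$ plus positive powers of $z$. Also, $\Pi_-(z^ie_j)$ equals $e_{j-i}$ if $j-i>n$, and lies in $V_-$ otherwise. So $\mathcal J$ is triangular on $\mathcal H_-/V_-$, with diagonal entries $1-x^j/\tilde g$ for $j>n$.

The same argument with the basis $z^j/P$ gives the entries $1-x^j/g$, $j>L-n$, on $\mathcal H_+/V_+$.

### 2. Proof of (31)

Set $\mu=0$, and then drop the tildes. We have $a_+=0$, $a_-=B/(gP)$ and $m=h/Q$. The space $\mathcal H_+$ is invariant. On it $\mathcal J=1-T$, with determinant $\prod_{j\ge1}(1-x^j)$.

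We identify the quotient with the range of $\Pi=\Pi_-+\Pi_0$. On this space, let $\mathsf T_\phi=\Pi\phi\Pi$ and $Df(z)=f(z/x)$. We have $\mathsf T_{\phi_1\phi_2}=\mathsf T_{\phi_1}\mathsf T_{\phi_2}$ whenever $\phi_1$ has no negative powers. Define

$$A=\frac Bg\,\mathsf T_{1/P}D,\qquad U=\Pi_-+\Pi_0A.$$

The operator $U$ is the identity modulo constants, and $U1=B/g$. Hence $\det U=B/g$.

Since $\Pi_-A=\Pi_-a_-T$, equation (28) gives $\Pi\mathcal JU=1-D+\mathsf T_mA$. By (21),

$$\frac Bg\,m=P-\frac1g\,P(xz)\,\frac{Q(z/x)}{Q}.$$

Therefore

$$\Pi\mathcal JU=1-g^{-1}\,\mathsf T_{P(xz)}\,\mathsf T_{Q(z/x)/Q}\,\mathsf T_{1/P}\,D.$$

Inside the determinant we move $\mathsf T_{P(xz)}$ to the right end and use $D\,\mathsf T_{P(xz)}=\mathsf T_PD$. There remains $1-g^{-1}\mathsf T_{Q(z/x)/Q}D$. This operator is triangular in the basis $z^{-j}$, $j\ge0$, with diagonal entries $1-x^j/g$. Thus

$$\det\mathcal J=\frac gB\prod_{j\ge0}(1-x^j/g)\prod_{j\ge1}(1-x^j).$$

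Dividing by $\det(1-T)=\prod_{j\ge1}(1-x^j)^2$ gives the first identity in (31). The second follows from the symmetry $z\to1/z$, which exchanges $Q$ with $P$ and $n$ with $L-n$.

## APPENDIX B: UNIFORM EXPANSION OF THE FOREST SUMS

Call a family of functions on $(\mathbb Z/\sqrt N)^r$ *regular* if the functions and all their iterated difference quotients decay faster than any power, uniformly for large $L$.

Since $\sum_e\ell_e=0$, we may replace $h_j$ in (35) by

$$b(w_j)=\Big(\frac\rho{1-\rho}\Big)^jh_j=\int_{-\pi\sqrt N}^{\pi\sqrt N}\frac{dy}{2\pi}\,\mathsf h_N(y)\,e^{-\mathrm iw_jy}.$$

A difference quotient inserts the periodic factor $\sqrt N(e^{-\mathrm iy/\sqrt N}-1)$. This factor is bounded by $|y|$ and has bounded derivatives. Integration by parts and the Gaussian bounds on $\mathsf h_N$ show that $b$ is regular. Also, $b\to e^{-w^2/2}$.

For a forest, the map $i\mapsto(\ell_e)$ is linear and injective, with integer coefficients. The function

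$$f=N^{-1}\Big(\sum_e\ell_e^2\Big)\prod_eb(\ell_e/\sqrt N)$$

is therefore regular in $i/\sqrt N$.

We distribute the factor $\eta^{k-1}$ of (36) over the edges. An edge which is not outer acts on $f$ by $\Phi_LN^{-1/2}\sum_j$. These edges contribute an even power of $\Phi_L$ in total, and they preserve regularity.

We choose $\eta\xi_0=-\sum_{0<|j|\le\sqrt N}1/|j|$. An outer edge then acts by

$$\sum_j\eta\xi_jf(w_j)=\frac1{\sqrt N}\sum_{j\ne0}\frac{f(w_j)-f(0)\mathbf 1_{|w_j|\le1}}{|w_j|}+\frac1{\sqrt N}\sum_{j\ne0}\frac{\Phi_Lw_j\coth(\Phi_Lw_j)-1}{|w_j|}\,f(w_j). \tag{B1}$$

The first term does not depend on $x$. For $|w_j|\le1$, its summand is bounded by a difference quotient of $f$.

In the second term, we replace $a\coth a$ by its Taylor polynomial of degree $k-1$ in $a^2$. The error is at most $Ca^{2k}$ for all real $a$.

The operation (B1) is thus a polynomial of degree $k-1$ in $\Phi_L^2$, plus $\Phi_L^{2k}$ times a remainder. Each coefficient, and the remainder, maps regular families in $r$ variables to regular families in $r-1$ variables, uniformly in $\Phi_L$. Applying this to the edges one after another proves (36).

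At fixed $\Phi_L=\Phi$, the same bounds show that the multiple sum obtained from (B1) is a Riemann sum with an integrable majorant. Its summand converges almost everywhere. Hence $N^{-1}\eta^{k-1}\Sigma_k$ converges, and $\mathfrak h_k(\Phi)$ exists.

## REFERENCES

[1] B. Derrida and J. L. Lebowitz, Phys. Rev. Lett. **80**, 209 (1998).

[2] B. Derrida and K. Mallick, J. Phys. A **30**, 1031 (1997).

[3] S. Prolhac, J. Phys. A **41**, 365003 (2008); arXiv:0805.4118.

[4] D.-S. Lee and D. Kim, Phys. Rev. E **59**, 6476 (1999).

[5] S. Prolhac and K. Mallick, J. Phys. A **42**, 175001 (2009); arXiv:0902.0570, equations (9) and (10).

[6] S. Prolhac, *Tree structures for the current fluctuations in the exclusion process*, J. Phys. A **43**, 105002 (2010); arXiv:0911.3618.

[7] M. Gorissen, A. Lazarescu, K. Mallick and C. Vanderzande, Phys. Rev. Lett. **109**, 170601 (2012).

[8] É. Brunet and B. Derrida, Phys. Rev. E **61**, 6789 (2000).

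[9] G. Barraquand and P. Le Doussal, *Large time cumulants of the KPZ equation on an interval*, arXiv:2504.18292.

[10] S. Prolhac, Phys. Rev. Lett. **116**, 090601 (2016).

[11] J. Baik and Z. Liu, J. Amer. Math. Soc. **32**, 609 (2019); J. Baik, Y. Liao and Z. Liu, arXiv:2603.01964.

[12] K. Mallick and S. Prolhac, *Brownian bridges for late time asymptotics of KPZ fluctuations in finite volume*, arXiv:1805.03187.

[13] A. Aggarwal, I. Corwin and D. Schmid, *Periodic directed landscape*, arXiv:2607.18104.

[14] Z. Liu, A. Saenz and D. Wang, Commun. Math. Phys. **379**, 261 (2020).

[15] A. Lazarescu, J. Phys. A **46**, 145003 (2013).

[16] S. Prolhac, *Extrapolation methods and Bethe ansatz for the asymmetric exclusion process*, arXiv:1604.08843.

[17] S. Prolhac, *From the Riemann surface of TASEP to ASEP*, arXiv:2104.13864.

[18] I. Kostov and Y. Matsuo, arXiv:1207.2562; O. Foda and M. Wheeler, arXiv:1207.6871.

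[19] N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras, J. Math. Phys. **50**, 095209 (2009); M. Dugave, F. Göhmann and K. K. Kozlowski, J. Stat. Mech. P07010 (2013).

[20] G. P. Pronko and Yu. G. Stroganov, J. Phys. A **32**, 2333 (1999).

[21] V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993); for stochastic weights, A. Borodin and L. Petrov, Selecta Math. **24**, 751 (2018), and [16].

[22] V. E. Korepin, Commun. Math. Phys. **86**, 391 (1982); A. G. Izergin, Sov. Phys. Dokl. **32**, 878 (1987).

[23] A. Borodin and I. Corwin, Probab. Theory Relat. Fields **158**, 225 (2014).
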